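\documentclass[a4paper, 12pt, oneside, reqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{tikz}
\usepackage[vmargin=3cm, hmargin=3cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{instability}{Instability Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\conn}{conn}

\title{Homological stability for families of Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
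We study the discrete Kac--Moody groups $G_n(k)$ obtained by attaching a path with $n$ vertices to a fixed Dynkin diagram. For every infinite field $k$ their integral homology stabilises with slope one, and for finite fields the same holds after inverting the characteristic. This includes the family $E_n(k)$. The key step is to view a complex of parabolic cosets as an increasing union of chambers, as Hepworth did for Coxeter groups. We also show that the restriction for finite fields is necessary: in the defining characteristic, stability fails for every simply-laced family whose growing component is not of type $A$ or $D$.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of groups $G_1\to G_2\to\cdots$ is \emph{homologically stable} if, in each fixed degree, all but finitely many of the maps induce isomorphisms on homology. The classical groups over fields are among the oldest and best understood examples \cite{vdK, NS, Essert, SW, Schlichting}. So are their Weyl groups, and Hepworth~\cite{Hepworth} discovered that here nothing depends on being classical: one may attach a longer and longer path to any Coxeter diagram. \emph{Kac--Moody groups} are related to infinite Weyl groups as the classical groups are related to finite ones; see \cite{Tits, Remy, Marquis}. Kitchloo~\cite{Kitchloo}, answering a question of Agol, recently proved stability for the \emph{topological} Kac--Moody groups over $\mathbb{C}$. In this paper we treat Kac--Moody groups over arbitrary fields, regarded as discrete groups.

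Let $\Gamma_1$ be the Dynkin diagram of any generalised Cartan matrix, and choose a vertex $s_1$. For $n\geqslant 2$ form $\Gamma_n$ from $\Gamma_{n-1}$ by joining a new vertex $s_n$ to $s_{n-1}$ with a simple edge. Let $\Gamma_0$ be $\Gamma_1$ with $s_1$ removed.
\[
\begin{tikzpicture}[scale=0.2, baseline=0]
\draw[line width=1] (0,2) -- (6,0) -- (0,-2);
\draw[line width=1, fill=black!15] (-2,0) circle (3.5);
\node at (-2,0) {$\Gamma_0$};
\draw[line width=1] (6,0) -- (11,0);
\draw[line width=1, dotted] (11,0) -- (19,0);
\draw[fill=black] (6,0) circle (0.5) node[below] {$s_1$};
\draw[fill=black] (11,0) circle (0.5) node[below] {$s_2$};
\draw[fill=black] (19,0) circle (0.5) node[below] {$s_n$};
\end{tikzpicture}
\]
Fix a field $k$, and let $G_n$ be the simply connected minimal Kac--Moody group of type $\Gamma_n$ over $k$. Put $\Lambda=\Z$ if $k$ is infinite, and $\Lambda=\Z[1/p]$ if $k$ is finite of characteristic $p$.

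\begin{main}
For $n\geqslant 1$ the map $H_d(G_{n-1};\Lambda)\to H_d(G_n;\Lambda)$ is an isomorphism for $d<n$ and a surjection for $d=n$. Both bounds improve by one if $s_1$ is joined to $\Gamma_0$ by at least one edge and all such edges are simple.
\end{main}

The same then holds with coefficients in any $\Lambda$-module. The range is independent of $\Gamma_0$, and the Cartan matrix may be singular or non-symmetrisable.

\subsection*{The classical families and the family $E_n$}
When $\Gamma_0$ is empty, $G_n=\SL_{n+1}(k)$. This case is an input to our proof, and for infinite fields it is due to Schlichting~\cite{Schlichting}. He also identifies $H_{n+1}(\SL_{n+1}(k),\SL_n(k))$ with the Milnor--Witt group $K^{MW}_{n+1}(k)$, so the general range in the main theorem is sharp. For the other classical families there is an extensive literature, see \cite{Essert, SW, SchSood}, and we claim no improvement on it.

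Now take $\Gamma_1$ of type $A_4$, with $s_1$ an interior vertex. Then $\Gamma_n$ has type $E_{n+3}$, and the second part of the theorem applies.

\begin{corollary*}
For $r\geqslant 4$ the map $H_d(E_{r-1}(k);\Lambda)\to H_d(E_r(k);\Lambda)$ is an isomorphism for $d\leqslant r-3$ and a surjection for $d=r-2$.
\end{corollary*}

For example $H_3(E_r(k);\Lambda)\cong H_3(\mathrm{Spin}_{5,5}(k);\Lambda)$ for all $r\geqslant 5$. Degrees one and two are governed by the $K_1$ and $K_2$ of Chevalley and Kac--Moody groups \cite{Stein, MR}. In higher degrees the corollary appears to be new even for the algebraic groups $E_6$, $E_7$ and $E_8$.

\subsection*{Finite fields in the defining characteristic}
For classical groups over finite fields, stability holds without inverting $p$. For Kac--Moody groups it does not.

\begin{instability}
Suppose that all edges of $\Gamma_1$ are simple, and that $k=\F_q$ has characteristic $p$. Suppose that the component of $s_1$ in $\Gamma_{n_0}$ contains a connected full subdiagram of affine type with $e+1$ vertices. Put $d=2e\max(2,q-1)$. Then for every $n>n_0$ the cokernel of
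\[
H_d(G_{n-1};\F_p)\longrightarrow H_d(G_n;\F_p)
\]
is infinite-dimensional.
\end{instability}

A connected simply-laced diagram that is not of finite type contains an affine one. So the theorem covers every simply-laced family, apart from those in which $G_n$ is the product of a fixed group with a special linear or spin group.

\begin{corollary*}
The family $E_r(\F_q)$ is not homologically stable with $\F_p$ coefficients. Surjectivity fails in degree $16\max(2,q-1)$ for every $r\geqslant 10$.
\end{corollary*}

We do not address the defining characteristic for diagrams with multiple edges.

\subsection*{Overview of the proof}
The main theorem is proved in three steps.

First, we group the vertices of the diagram into blocks and form the corresponding complex of parabolic cosets. We regard it as a basic construction over a mirrored simplex, and show that it is highly acyclic by attaching chambers in order of length. This is the central idea of~\cite{Hepworth}, with $G/B$ in place of the Weyl group, and it is a relative of the Solomon--Tits theorem.

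Second, we show that each parabolic subgroup has the homology of its Levi subgroup. The unipotent radicals are not nilpotent, and the centre of the Levi subgroup can be too small to kill their homology. We therefore let the parabolic subgroup act on the opposite building and treat one stabiliser at a time. The model for this is the work of Knudson~\cite{Knudson} and Wendt~\cite{Wendt} on groups over $k[t]$. For coefficients prime to the characteristic, results of this kind for Kac--Moody groups are due to Foley~\cite{Foley}; see also~\cite{AR}.

Third, we compare the resulting diagrams of Levi subgroups for $n-1$ and $n$, and reduce to type $A$. Such comparisons go back to Quillen, and were developed for spherical buildings by Essert~\cite{Essert} and by Sprehn and Wahl~\cite{SW}, who asked what other families they might apply to.

For the instability theorem we construct cohomology classes of $G_n$ as cup products of coordinates on root groups. The roots form two clusters, lying in two affine subsystems that cannot be moved simultaneously into $\Gamma_{n-1}$. Each cluster is reminiscent of the cusps that Wortman~\cite{Wortman} uses to find infinite-dimensional cohomology in arithmetic groups over function fields.

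\subsection*{Outline of the paper}
Section~\ref{notation} recalls the structure theory that we need, and section~\ref{prelim} contains some homological algebra. The three steps above occupy sections~\ref{basic}, \ref{levi} and~\ref{completion}. Section~\ref{cocycle} attaches cohomology classes to certain tuples of roots, section~\ref{clusters} constructs such tuples, and section~\ref{completion2} deduces the instability theorem.

\section{Notation}\label{notation}

Fix a generalised Cartan matrix on a finite set $S$. We write $Q$ and $Q^\vee$ for the root and coroot lattices, with bases $\alpha_s$ and $\alpha_s^\vee$, we write $W$ for the Weyl group, and $\Phi$ for the set of real roots. The word \emph{root} always means real root. For $J\subset S$ we have the corresponding $Q_J$, $Q_J^\vee$, $W_J$ and $\Phi_J$, and $J$ is \emph{spherical} if $W_J$ is finite.

The simply connected Kac--Moody group $G$ is generated by the torus $T=Q^\vee\otimes k^\times$ and root groups $U_\alpha\cong k$, on which $T$ acts through $\alpha$. It has a subgroup $N$ with $N/T=W$ that permutes the root groups by $k$-linear isomorphisms. It has Borel subgroups $B^\pm$ and standard parabolic subgroups $P_J^\pm$; we often omit the sign $+$. Let $G_J$ be generated by the $U_\alpha$ with $\alpha\in\Phi_J$, and put $T_J=Q_J^\vee\otimes k^\times$ and $L_J=G_JT$. We use the following standard facts \cite{Tits, Remy, Marquis, AB}.

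\begin{enumerate}
\item[(K1)] The pairs $(B^\pm,N)$ are Tits systems, and $W_J\backslash W/W_K\to P_J^+\backslash G/P_K^-$ is a bijection for all $J,K\subset S$.
\item[(K2)] $G_J$ is the simply connected Kac--Moody group of type $J$, and $L_J=G_J\rtimes T_{S\setminus J}$. If $J$ and $K$ are disjoint and no edge joins them, then $G_{J\cup K}=G_J\times G_K$.
\item[(K3)] The poset $\PP^\pm$ of cosets $gP_K^\pm$ with $K$ spherical, ordered by inclusion, is contractible \cite[Chapter~18]{Davis}.
\item[(K4)] For spherical $K$ there is a retraction $P_K\to L_K$ that kills $U_\alpha$ for every positive root $\alpha\notin\Phi_K$.
\end{enumerate}

\begin{definition}
Let $\rho\in\mathrm{Hom}(Q,\mathbb{R})$ take the value $1$ on every simple root. To a coset $wW_K$ with $K$ spherical we associate the average of the points $u\rho$, for $u\in wW_K$. This point lies in the facet of the Tits cone belonging to $wW_K$. Let $X$ be the set of all these points. A \emph{cell} is a pair $\sigma=(x,y)$ in $X\times X$. If $x$ and $y$ belong to $wW_K$ and $w'W_{K'}$, we identify $\sigma$ with $(wP_K^+,w'P_{K'}^-)\in\PP^+\times\PP^-$. Put
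\[
\Phi(\sigma)=\{\alpha\in\Phi\mid \alpha(x)\geqslant0\geqslant\alpha(y)\},\qquad
\Phi^0(\sigma)=\{\alpha\in\Phi\mid\alpha(x)=\alpha(y)=0\},
\]
and $\Phi^u(\sigma)=\Phi(\sigma)\setminus\Phi^0(\sigma)$. Let $H(\sigma)$ be the stabiliser of $\sigma$ in $G$. Let $M(\sigma)$ be generated by $T$ and the root groups of $\Phi^0(\sigma)$, and let $U(\sigma)$ be generated by the root groups of $\Phi^u(\sigma)$.
\end{definition}

The set $\Phi(\sigma)$ is finite. If $\sigma\leqslant\tau$ then $\Phi(\sigma)\subset\Phi(\tau)$ and $\Phi^0(\sigma)\subset\Phi^0(\tau)$. We have $N\cap H(\sigma)\subset M(\sigma)$, because the stabiliser of $x$ and $y$ in $W$ is generated by reflections. The last fact we need is R\'emy's Levi decomposition \cite[\S\S6.2--6.4]{Remy}, together with the commutator relations.

\begin{enumerate}
\item[(K5)] $H(\sigma)=U(\sigma)\rtimes M(\sigma)$, and the product map $\prod_{\alpha\in\Phi^u(\sigma)}U_\alpha\to U(\sigma)$ is bijective for any ordering. For $\alpha\in\Phi^u(\sigma)$ and $\beta\in\Phi(\sigma)$, the commutator $[U_\alpha,U_\beta]$ lies in the subgroup generated by the root groups $U_{i\alpha+j\beta}$ with $i,j\geqslant1$.
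\end{enumerate}

The group $L_J$ is a Kac--Moody group of type $J$ with the larger torus $T$. Its standard parabolic subgroups are the $L_J\cap P_K^\pm$ for $K\subset J$, and (K1) and (K3)--(K5) hold for it too. Moreover $P_J=L_JB$.

For a family $(\Gamma_n)$ we write $S_n$ for the vertex set of $\Gamma_n$, so that $S_n=S_0\cup\{s_1,\ldots,s_n\}$. Homology has coefficients in $\Lambda$ unless others are shown.

\section{Algebraic preliminaries}\label{prelim}

An \emph{$r$-cube} of groups is a functor $\X$ from the subsets of an $r$-element set to groups. Its homology $H_\ast(\X)$ is that of the total complex of the cube of bar complexes, graded so that the terminal vertex is not shifted. For $r=0$ this is group homology, and for $r=1$ it is relative homology. A map of $r$-cubes is an $(r+1)$-cube. Let $\conn\X$ be the least degree in which $H_\ast(\X)\neq0$, or $\infty$ if there is none.

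\begin{lemma}\label{cubes}
\begin{enumerate}
\item A map $f\colon\X\to\Y$ has a long exact sequence $H_d(\X)\to H_d(\Y)\to H_d(f)\to H_{d-1}(\X)$. In particular $\conn\Y\geqslant\min(\conn\X,\conn f)$. For composable maps, $\conn(gf)\geqslant\min(\conn f,\conn g)$.
\item The external product of two cubes has $\conn(\X\times\Y)\geqslant\conn\X+\conn\Y$.
\item If a group $E$ acts on $\X$, then $\conn(\X\rtimes E)\geqslant\conn\X$ and $\conn(\X\to\X\rtimes E)\geqslant\conn\X+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) concerns mapping cones, and (2) is the K\"unneth theorem. For (3) use the spectral sequence $H_a(E;H_b(\X))\Rightarrow H_{a+b}(\X\rtimes E)$. In degree $c=\conn\X$ the map on homology is the surjection $H_c(\X)\to H_0(E;H_c(\X))$.
\end{proof}

\begin{proposition}\label{typeA}
$\conn(\SL_{r-1}(k)\to\SL_r(k))\geqslant r$ for $r\geqslant2$.
\end{proposition}

\begin{proof}
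For infinite $k$ this is \cite[Theorem~1.4]{Schlichting}. For finite $k$ it suffices to use coefficients in $F=\overline{\F}_\ell$ for each prime $\ell\neq p$. By Shapiro's lemma the relative homology is $H_\ast(\GL_r,\GL_{r-1};F[k^\times])$, and the composition factors of the coefficients are characters $\chi\circ\det$. For trivial $\chi$, Quillen's computation \cite[Theorem~3]{Quillen} shows that the relative homology vanishes below degree $2r-1$.

If $\chi$ is nontrivial then $H_\ast(\GL_m(k);\chi\circ\det)=0$ for every $m\geqslant1$. Indeed, a Sylow $\ell$-subgroup $D$ normalises the group $A$ of $k$-points of some maximal torus \cite[II.5.19]{SS}. The determinant is surjective on $A$, being a product of norms. So the homology of $A$ with these coefficients vanishes, hence so does that of $AD$, and we conclude by transfer.
\end{proof}

The next lemma is a form of the argument of Nesterenko and Suslin \cite[\S1]{NS}.

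\begin{lemma}\label{weights}
Let $k$ be infinite, let $H=U\rtimes M$, and let $k^\times$ map to the centre of $M$. Suppose that $U$ has a finite $k^\times$-invariant central series, each quotient of which is a copy of $k$ on which $t$ acts as $t^a$ for some $a\geqslant1$. Then $M\to H$ is an integral homology isomorphism.
\end{lemma}

\begin{proof}
Call a $\Z[k^\times]$-module \emph{negligible} if an element of augmentation $1$ annihilates it. This property passes to subquotients and extensions.

Let $i\geqslant1$, and let $t$ act on $k^{\otimes i}$ as multiplication by $f(t)=t^{a_1}\otimes\cdots\otimes t^{a_i}$, where all $a_j\geqslant1$. Choose $m>\sum a_j$ and elements $u_1,\ldots,u_m\in k$ whose nonempty partial sums $u_I$ are nonzero. Each term in the expansion of $f(u_I)$ involves fewer than $m$ of these elements, so $\sum_I(-1)^{|I|}f(u_I)=0$. Hence $-\sum_{I\neq\emptyset}(-1)^{|I|}[u_I]$ annihilates the module, which is therefore negligible.

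Let $F$ be a prime field and $j>0$. If $F$ and $k$ have different characteristics then $H_j(k;F)=0$. Otherwise $H_j(k;F)$ is naturally a sum of tensor products of exterior and divided powers of $k$ over $F$ \cite[V.6]{Brown}, and these are subquotients of positive tensor powers. The Hochschild--Serre spectral sequences of the central series now show that $H_j(U;F)$ is negligible. But central elements of $M$ act as the identity on $H_\ast(M;H_j(U;F))$, so this group vanishes. Thus $M\to H$ is a homology isomorphism over every prime field, and hence over $\Z$.
\end{proof}

\section{Parabolic cosets and the basic construction}\label{basic}

Let $C_1,\ldots,C_v$ be disjoint nonempty subsets of $S$, which we call \emph{blocks}, and let $C_0$ be the complement of their union. For $I\subset\{1,\ldots,v\}$ put $C(I)=C_0\cup\bigcup_{i\in I}C_i$.

\begin{proposition}\label{parabolic-cube}
The $v$-cube $I\mapsto P_{C(I)}$ has $\conn\geqslant v$.
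\end{proposition}

The case $v=0$ is trivial, so assume that $v\geqslant1$. Let $\Delta$ be the simplex with vertices $1,\ldots,v$. As in~\cite{Hepworth}, give it a mirror $\Delta_s$ for each $s\in S$: this is the facet omitting $i$ if $s\in C_i$, and all of $\Delta$ if $s\in C_0$. Form the basic construction
\[
\U=(G/B\times\Delta)/\sim,
\]
where $(gB,z)\sim(g'B,z)$ if $g^{-1}g'\in P_{\{s\mid z\in\Delta_s\}}$. Its cells of dimension $v-1-|I|$ are the cosets $gP_{C(I)}$, for proper subsets $I$.

\begin{lemma}\label{chambers}
The reduced homology of $\U$ vanishes outside degree $v-1$.
\end{lemma}

\begin{proof}
Say that a chamber $gB\subset BwB$ has length $\ell(w)$, and let $\In(w)=\{s\mid\ell(ws)<\ell(w)\}$. The coset $gP_J$ contains a unique chamber of least length, and this chamber is $gB$ exactly when $J\cap\In(w)=\emptyset$ \cite[\S5.3]{AB}. Let $\U_l$ be the union of the copies of $\Delta$ indexed by chambers of length at most $l$. Then $\U_0=\Delta$. For $l\geqslant1$ the space $\U_l$ is obtained from $\U_{l-1}$ by attaching one copy of $\Delta$ for each chamber $gB\subset BwB$ of length $l$, along the subcomplex $\Delta^{\In(w)}=\bigcup_{s\in\In(w)}\Delta_s$.

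Since $\In(w)$ is nonempty, this subcomplex is either contractible or equal to $\partial\Delta$. So $H_\ast(\U_l,\U_{l-1})$ is concentrated in degree $v-1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{parabolic-cube}]
The total complex of the cube of $G$-modules $I\mapsto\Lambda[G/P_{C(I)}]$ is the augmented cellular chain complex of $\U$, shifted up by one. By Lemma~\ref{chambers} its homology lies in degree $v$. Its $G$-hyperhomology therefore vanishes below degree $v$, and by Shapiro's lemma this is the homology of the cube.
\end{proof}

\section{Parabolic subgroups and their Levi subgroups}\label{levi}

\begin{proposition}\label{levi-iso}
For every $J\subset S$, the inclusion $L_J\to P_J$ is a homology isomorphism.
\end{proposition}

This rests on two lemmas. Their proofs apply without change when $G$ is replaced by one of the groups $L_J$.

\begin{lemma}\label{cell}
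For every cell $\sigma=(x,y)$, the inclusion $M(\sigma)\to H(\sigma)$ is a homology isomorphism.
\end{lemma}

\begin{proof}
If $k$ is finite then $U(\sigma)$ is a finite $p$-group, and we are done. Suppose that $k$ is infinite. For every $u\in W$ the difference $u\rho-\rho$ lies in the image of $Q^\vee$ in $\mathrm{Hom}(Q,\mathbb{R})$. So a positive multiple of $x-y$ is the image of some $\lambda\in Q^\vee$. Then $\langle\alpha,\lambda\rangle$ is zero for $\alpha\in\Phi^0(\sigma)$ and positive for $\alpha\in\Phi^u(\sigma)$. In particular the cocharacter $\lambda\colon k^\times\to T$ is central in $M(\sigma)$. List $\Phi^u(\sigma)$ as $\beta_1,\ldots,\beta_r$ with $\langle\beta_i,\lambda\rangle$ nondecreasing. By (K5) the subgroups $U_{\beta_i}\cdots U_{\beta_r}$ form a central series to which Lemma~\ref{weights} applies.
\end{proof}

\begin{lemma}\label{spherical}
Proposition~\ref{levi-iso} holds for spherical subsets.
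\end{lemma}

\begin{proof}
Let $K$ be spherical, write $P=P_K$ and $L=L_K$, and let $\pi\colon P\to L$ be the retraction of (K4). Let $Z$ be the order complex of $\PP^-$, which is contractible. Let $\Sigma\subset Z$ be spanned by the cosets $wP_{K'}^-$ with $w\in W$, and put $Y=L\Sigma$. A simplex of $Z$ is determined by its smallest coset and the types of the others. So (K1) shows that $Z=P\Sigma$, and that simplices of $\Sigma$ in the same $P$-orbit are in the same $L$-orbit.

The stabiliser in $P$ of a simplex $z$ of $\Sigma$ is $H=H(\sigma)$, where $\sigma$ consists of $P_K^+$ and the smallest coset of $z$. We have $M(\sigma)\subset L$, and each root group of $U(\sigma)$ is either fixed or killed by $\pi$. Hence $\pi(H)\subset H$, and the stabiliser of $z$ in $L$ is the retract $\pi(H)$ of $H$. The inclusion $\pi(H)\to H$ is split injective on homology, and it is surjective on homology by Lemma~\ref{cell}.

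Define $Z\to Y$ by $gz\mapsto\pi(g)z$, for $g\in P$ and $z$ a simplex of $\Sigma$. If $gz=g'z'$, then $z'=lz$ for some $l\in L$, and $g^{-1}g'l\in H$. Applying $\pi$ gives $\pi(g')z'=\pi(g)z$. So the map is well defined. It is a simplicial retraction, and therefore $Y$ is contractible.

The inclusion of the $L$-complex $Y$ in the $P$-complex $Z$ is thus a bijection on orbits of simplices and a homology isomorphism on their stabilisers. The equivariant homology spectral sequences \cite[VII.7]{Brown} give $H_\ast(L)\cong H_\ast(P)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{levi-iso}]
Both $L_J$ and $P_J$ act on the poset of cosets $gP_K$ with $g\in P_J$ and $K\subset J$ spherical. This poset is contractible, by (K3) for $L_J$. The two actions have the same orbits of simplices, and the standard representatives have stabilisers $L_J\cap P_K$ and $P_K$. By Lemma~\ref{spherical} for $L_J$ and for $G$, the inclusions of $L_K$ in both of these groups are homology isomorphisms. Hence so is $L_J\cap P_K\to P_K$, and we conclude as before.
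\end{proof}

\section{Completion of the proof of stability}\label{completion}

Fix a family $(\Gamma_n)$ and an integer $n\geqslant1$. For $J\subset S_m$ write $L_J^m=G_JT_{S_m}\subset G_m$. For $C\subset S_0$ let $R(C)$ be the $1$-cube
\[
L^{n-1}_{C\cup\{s_1,\ldots,s_{n-1}\}}\longrightarrow L^n_{C\cup\{s_1,\ldots,s_n\}}.
\]
Thus $R(S_0)$ is the stabilisation map. In general $R(C)$ is the semidirect product with $T_{S_0\setminus C}$ of the stabilisation map of the family obtained by deleting $S_0\setminus C$.

\begin{proposition}\label{reduction}
Let $C_1,\ldots,C_r$ be blocks in $S_0$, and define $C(I)\subset S_0$ as in section~\ref{basic}. Then the $(r+1)$-cube $I\mapsto R(C(I))$ has $\conn\geqslant n+r$.
\end{proposition}

\begin{proof}
For $0\leqslant j\leqslant m$ let $F_j^m$ be the $(r+j)$-cube
\[
(I,J)\longmapsto L^m_{C(I)\cup J\cup\{s_{j+1},\ldots,s_m\}},\qquad I\subset\{1,\ldots,r\},\quad J\subset\{s_1,\ldots,s_j\}.
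\]
For $j\leqslant n-1$ let $R_j$ be the map $F_j^{n-1}\to F_j^n$. The cube in the statement is $R_0$. We show that $\conn R_j\geqslant n+r$ by downward induction on $j$.

Apply Propositions~\ref{parabolic-cube} and~\ref{levi-iso} to $G_m$, with blocks $C_1,\ldots,C_r,\{s_1\},\ldots,\{s_m\}$. This gives
\begin{equation}\label{full}
\conn F_m^m\geqslant r+m.
\end{equation}
For $j\geqslant1$, the direction $s_j$ exhibits $F_j^m$ as a map $D_j^m\to F_{j-1}^m$, where $D_j^m$ is the face on which $s_j\notin J$. No edge joins $S_{j-1}$ to $\{s_{j+1},\ldots,s_m\}$, so (K2) gives
\begin{equation}\label{face}
D_j^m=\bigl(F_{j-1}^{j-1}\times\SL_{m-j+1}(k)\bigr)\rtimes k^\times,
\end{equation}
compatibly as $m$ increases. Here $k^\times=T_{\{s_j\}}$.

The map $R_{n-1}$ is the composite $F_{n-1}^{n-1}\to D_n^n\to F_{n-1}^n$. The first arrow has $\conn\geqslant r+n$ by \eqref{full}, \eqref{face} and Lemma~\ref{cubes}(3). The second arrow is $F_n^n$, so it has $\conn\geqslant r+n$ by \eqref{full}. This starts the induction.

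For $1\leqslant j\leqslant n-1$, the cube $R_j$ is a map from $(D_j^{n-1}\to D_j^n)$ to $R_{j-1}$. By \eqref{full}, \eqref{face}, Proposition~\ref{typeA} and Lemma~\ref{cubes}, its source has
\[
\conn\geqslant(r+j-1)+(n-j+1)=n+r.
\]
So $\conn R_j\geqslant n+r$ implies $\conn R_{j-1}\geqslant n+r$.
\end{proof}

\begin{proof}[Proof of the main theorem]
The first assertion says that $\conn R(S_0)\geqslant n+1$. Now $R(\emptyset)$ is the semidirect product of $\SL_n(k)\to\SL_{n+1}(k)$ with a torus, so $\conn R(\emptyset)\geqslant n+1$. If $S_0$ is nonempty, then Proposition~\ref{reduction} with the single block $S_0$ shows that $R(\emptyset)\to R(S_0)$ has $\conn\geqslant n+1$. The first assertion follows.

The second says that $\conn R(S_0)\geqslant n+2$ under the extra hypothesis. We use induction on the number of neighbours of $s_1$ in $S_0$. If there is only one, then it can be regarded as the first vertex of the path, and the first assertion applies with $n+1$ in place of $n$. Otherwise divide the neighbours into two blocks $C_1$ and $C_2$, let $C_0$ be the rest of $S_0$, and consider
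\[
f\colon R(C_0)\to R(C_0\cup C_1),\qquad f'\colon R(C_0\cup C_2)\to R(S_0).
\]
We have $\conn R(C_0)\geqslant n+1$ by the first assertion, and $\conn R(C_0\cup C_i)\geqslant n+2$ by induction, using Lemma~\ref{cubes}(3) in both cases. Hence $\conn f\geqslant n+2$. By Proposition~\ref{reduction} the map $f\to f'$ has $\conn\geqslant n+2$. So the same bound holds for $f'$, and then for $R(S_0)$.
\end{proof}

\section{Cohomology classes from tuples of roots}\label{cocycle}

From now on all edges are simple, $k=\F_q$, and $G=G_n$, $S=S_n$. The lattice $Q$ carries a $W$-invariant symmetric form, given by the Cartan matrix, for which every root has $(\alpha,\alpha)=2$.

\begin{lemma}\label{nested}
If $\gamma,\gamma'\in\Phi(\sigma)$ are not opposite, then $(\gamma,\gamma')\geqslant-1$. Consequently, if $\xi$ and $\theta$ are positive roots with $(\xi,\theta)\leqslant-2$, then no $y\in X$ has both $\xi(y)\leqslant0$ and $\theta(y)\leqslant0$.
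\end{lemma}

\begin{proof}
If $(\gamma,\gamma')\leqslant-2$, then the two reflections produce infinitely many roots that are nonnegative combinations of $\gamma$ and $\gamma'$. These would all lie in the finite set $\Phi(\sigma)$. For the second claim take $\sigma=(\rho,y)$.
\end{proof}

In particular, the only root that can occur in the commutator relation of (K5) is $\alpha+\beta$.

\begin{definition}
Let $\Psi(\sigma)$ consist of the roots in $\Phi^u(\sigma)$ that are not the sum of two elements of $\Phi(\sigma)$. Put $V(\sigma)=\bigoplus_{\beta\in\Psi(\sigma)}U_\beta$, a vector space over $k$.
\end{definition}

By (K5), the root groups of $\Phi^u(\sigma)\setminus\Psi(\sigma)$ generate a normal subgroup of $H(\sigma)$, with quotient $V(\sigma)\rtimes M(\sigma)$. So $H(\sigma)$ acts on $V(\sigma)$ by affine maps. The torus acts linearly, the root groups of $\Psi(\sigma)$ act by translations, and all other root groups of $\Phi(\sigma)$ act trivially. For $\beta\in\Psi(\sigma)$ let $\varphi_\beta\in H^1(V(\sigma);k)$ be the coordinate $V(\sigma)\to U_\beta\cong k$.

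\begin{definition}
A tuple $\Theta=(\beta_1,\ldots,\beta_d)$ of distinct roots is \emph{extremal} if $\Theta\subset\Phi(\sigma)$ implies $\Theta\subset\Psi(\sigma)$ for every cell $\sigma$. It is \emph{orientable} if every element of $N$ that fixes each $\beta_i$ acts trivially on the line $U_{\beta_1}\otimes_k\cdots\otimes_kU_{\beta_d}$.
\end{definition}

\begin{proposition}\label{class}
For each extremal orientable $\Theta$ there is a class $\kappa_\Theta\in H^d(G;k)$ with the following properties.
\begin{enumerate}
\item Its restriction to $U(\sigma)$ is inflated from a class
\[
\sum_{\Theta'}c_{\Theta'}\,\varphi_{\beta_1'}\cdots\varphi_{\beta_d'}\in H^d(V(\sigma);k).
\]
The sum is over the tuples $\Theta'=(\beta'_1,\ldots,\beta'_d)$ in the $W$-orbit of $\Theta$ that lie in $\Phi(\sigma)$, and all $c_{\Theta'}$ are nonzero.
\item If no $W$-translate of $\Theta$ lies in $\Phi_{S_{n-1}}$, then $\kappa_\Theta$ restricts to zero on $G_{n-1}$.
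\end{enumerate}
\end{proposition}

\begin{proof}
Let $\C$ be the category whose objects are the cells, and whose morphisms $\sigma\to\tau$ are the $g\in G$ with $g\sigma\leqslant\tau$. By (K1) it is equivalent to the transporter category of the $G$-poset $\PP^+\times\PP^-$. That poset is contractible, so the evident functor $\C\to G$ induces a homotopy equivalence of classifying spaces~\cite{Thomason}.

Every morphism $g\colon\sigma\to\tau$ factors as $h\nu$, where $h\in H(\tau)$, $\nu\in N$ and $\nu\sigma\leqslant\tau$. Indeed $g^{-1}\tau\geqslant\sigma$ is again a cell, so by (K1) there is $\nu\in N$ with $\nu g^{-1}\tau=\tau$, and we take $h=g\nu^{-1}$.

For $\nu\in N$ with $\nu\sigma\leqslant\tau$, define a linear map $\nu_\ast\colon V(\sigma)\to V(\tau)$. It conjugates the summand $U_\gamma$ to $U_{\nu\gamma}$ if $\nu\gamma\in\Psi(\tau)$, and kills it otherwise. From the definition of $\Psi$ we see that
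\begin{equation}\label{pullback}
\gamma\in\Phi(\sigma)\text{ and }\nu\gamma\in\Psi(\tau)\quad\Longrightarrow\quad\gamma\in\Psi(\sigma).
\end{equation}
It follows that $(\nu\nu')_\ast=\nu_\ast\nu'_\ast$. It also follows that $\nu_\ast\circ h=(\nu h\nu^{-1})\circ\nu_\ast$ for $h\in H(\sigma)$, as one checks on $T$ and on each root group. Finally, an element $\nu\in N\cap H(\tau)$ lies in $M(\tau)$, so it acts on $V(\tau)$ as $\nu_\ast$.

These three facts show that $h\nu\mapsto h\circ\nu_\ast$ is a well-defined functor from $\C$ to affine spaces. Its linear part is a functor $V$ from $\C$ to vector spaces. Its translation part is a $1$-cocycle with values in $V$, giving a class $\varphi\in H^1(\C;V)$.

Choose an isomorphism $U_{\beta_1}\otimes\cdots\otimes U_{\beta_d}\to k$. By orientability it extends uniquely to an $N$-invariant family of such isomorphisms $\omega_{\Theta'}$, indexed by the orbit of $\Theta$. By extremality, each $\omega_{\Theta'}$ with $\Theta'\subset\Phi(\sigma)$ defines a linear form on $V(\sigma)^{\otimes d}$, by projecting to the relevant summands. Let $\omega_\sigma$ be the sum of these forms.

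The form $\omega_\sigma$ is invariant under the linear action of $H(\sigma)$, since $T$ preserves it and the root groups have trivial linear part. Moreover $\omega_\tau\circ\nu_\ast^{\otimes d}=\omega_\sigma$. For a tuple $\Theta'\subset\Phi(\tau)$ contributes to the left side only if $\nu^{-1}\Theta'\subset\Phi(\sigma)$, and then it contributes $\omega_{\nu^{-1}\Theta'}$; and every tuple in $\Phi(\sigma)$ is carried by $\nu$ into $\Phi(\tau)$. So $\omega\colon V^{\otimes d}\to k$ is a natural transformation, and we define
\[
\kappa_\Theta=\omega_\ast(\varphi\cup\cdots\cup\varphi)\in H^d(\C;k)=H^d(G;k).
\]
On the automorphisms $U(\sigma)$ of $\sigma$, the cocycle $\varphi$ is the quotient map to $V(\sigma)$. This gives (1).

The corresponding category for $G_{n-1}$ maps to $\C$, over the inclusion $G_{n-1}\to G$. Its objects go to cells $\sigma=(x,y)$ in which $x$ and $y$ are averages of points of $W_{S_{n-1}}\rho$. A root outside $\Phi_{S_{n-1}}$ has the same strict sign at all such points, so $\Phi(\sigma)\subset\Phi_{S_{n-1}}$. Under the hypothesis of (2) we therefore have $\omega_\sigma=0$ on all these cells, and the class pulls back to zero.
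\end{proof}

\section{Two clusters of roots}\label{clusters}

Let $n>n_0$, and let $J\subset S_{n-1}$ be the affine subdiagram in the instability theorem. Let $J^\perp$ be the set of vertices neither in $J$ nor adjacent to it. We recall some facts from \cite[Chapter~6]{Kac}. The roots in $\Phi_J$ are the $\eta+m\delta$, where $m\in\Z$, $\delta$ is the null root, and $\eta$ lies in a finite root system $\bar\Phi$ with simple roots $\eta_1,\ldots,\eta_e$. The group $W_J$ is the semidirect product of the Weyl group of $\bar\Phi$ with the translations
\begin{equation}\label{translation}
t_\lambda(v)=v+(v,\delta)\lambda-\bigl((v,\lambda)+\tfrac12(\lambda,\lambda)(v,\delta)\bigr)\delta,\qquad\lambda\in\Z\bar\Phi.
\end{equation}
We have $(\delta,\alpha_s)\leqslant0$ for all $s\in S$, with equality exactly for $s\in J\cup J^\perp$.

For a reduced word $g=r_1\cdots r_l$ and $v\in Q$ we have
\begin{equation}\label{dominance}
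gv-v=-\sum_j(v,\alpha_{r_j})\,r_1\cdots r_{j-1}\alpha_{r_j},
\end{equation}
and the roots $r_1\cdots r_{j-1}\alpha_{r_j}$ are positive. Hence all elements of $W\delta$ have nonnegative coefficients, and the stabiliser of $\delta$ is $W_J\times W_{J^\perp}$. Applying \eqref{dominance} in both directions shows that $\delta$ is the only element of $W\delta$ that pairs nonpositively with all simple roots.

\begin{lemma}\label{generic}
There is $w\in W$ such that $(\delta,w\delta)<0$ and no element of $W$ carries both $\delta$ and $w\delta$ into $Q_{S_{n-1}}$.
\end{lemma}

\begin{proof}
Let $c_1,\ldots,c_r=s_n$ be a shortest path from $J$ to $s_n$. Thus $c_1$ is adjacent to $J$ and the other $c_i$ lie in $J^\perp$. Write $v_i$ for the coefficient of $\alpha_{c_i}$ in a vector $v$. We first find $v\in W\delta$, supported on $J$ and the path, with $v_r>0$ and $v_i\geqslant2v_{i+1}$ for $i<r$.

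Start with $v=c_r\cdots c_1\delta$, for which all $v_i$ are positive. Whenever $v_1>0$ we have $(v,\delta)<0$, so by \eqref{translation} an element of $W_J$ makes all the coefficients on $J$ as large as we like. Following it by the reflections $c_1,\ldots,c_i$, in this order, makes $v_1,\ldots,v_i$ as large as we like without changing $v_{i+1},\ldots,v_r$. Doing this for $i=r-1,\ldots,1$ in turn produces the required $v=w\delta$. It satisfies $(v,\delta)<0$, and $(v,\alpha_s)\leqslant0$ for all $s\in J^\perp$.

Suppose that $g\delta$ and $gv$ lie in $Q_{S_{n-1}}$. An element of least height in $W_{S_{n-1}}g\delta$ pairs nonpositively with all simple roots, so it is $\delta$. We may therefore assume that $g\in W_J\times W_{J^\perp}$. By \eqref{dominance} the second factor cannot decrease the coefficient of $\alpha_{s_n}$ in $v$, and the first factor does not change it. So this coefficient is positive in $gv$, a contradiction.
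\end{proof}

Fix such a $w$. Since $(\delta,w\delta)<0$, we can choose $m_0>3$ so that for all $\eta,\eta'\in\bar\Phi$ and $m,m'\geqslant m_0-3$, the roots $\eta+m\delta$ and $w^{\pm1}(\eta+m\delta)$ are positive and
\begin{equation}\label{far}
\bigl(\eta+m\delta,\ w(\eta'+m'\delta)\bigr)\leqslant-3.
\end{equation}
The same inequality then holds with $w^{-1}$ in place of $w$. Put $c=\max(2,q-1)$, so that $d=2ec$.

\begin{definition}
For each $i=1,\ldots,e$ choose two $c$-element sets $A_i$ and $A_i'$ of integers that are at least $m_0$ and divisible by $q-1$. Form the two \emph{clusters}
\[
\Theta_1=\bigcup_i\{\eta_i-m\delta\mid m\in A_i\},\qquad
\Theta_2=\bigcup_i\{w(\eta_i+m\delta)\mid m\in A_i'\}.
\]
We call the $d$-element set $\Theta=\Theta_1\cup\Theta_2$ \emph{admissible}, and we order it in any way.
\end{definition}

Since $c\geqslant2$, the clusters span $\mathbb{Q}\Phi_J$ and $w\mathbb{Q}\Phi_J$ respectively. So by Lemma~\ref{generic}, no $W$-translate of an admissible set lies in $\Phi_{S_{n-1}}$.

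\begin{proposition}\label{extremal}
Admissible sets are extremal.
\end{proposition}

\begin{proof}
Let $\Theta\subset\Phi(\sigma)$ with $\sigma=(x,y)$. Applying $-w^{-1}$ to roots and passing to the cell $(w^{-1}y,w^{-1}x)$ interchanges the roles of the clusters, with $-\eta_i$ in place of $\eta_i$ and $w^{-1}$ in place of $w$. So it is enough to show that each $\beta=\eta_i-m\delta$ in $\Theta_1$ lies in $\Psi(\sigma)$.

The roots of $\Theta_2$ are nonpositive at $y$. By \eqref{far} and Lemma~\ref{nested},
\begin{equation}\label{sign}
(\eta+m'\delta)(y)>0\qquad\text{for all }\eta\in\bar\Phi\text{ and }m'\geqslant m_0-3.
\end{equation}
In particular all roots of $\Theta_1$ are strictly negative at $y$, so $\beta\in\Phi^u(\sigma)$. Suppose that $\beta=\gamma+\gamma'$ with $\gamma,\gamma'\in\Phi(\sigma)$. Then $(\beta,\gamma)=(\beta,\gamma')=1$, and either both summands lie in $\Phi_J$ or neither does.

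Suppose that both do. As $\eta_i$ is simple, one of them, say $\gamma$, is congruent modulo $\delta$ to $-\eta$ for a positive root $\eta\in\bar\Phi$. Some sum $\zeta$ of elements of $\Theta_1$, with repetitions allowed, is congruent to $\eta$. Then $\zeta$ is a root in $\Phi(\sigma)$, with $\zeta(y)<0$ and $(\gamma,\zeta)=-2$. Lemma~\ref{nested} forces $\gamma=-\zeta$, contradicting $\gamma(y)\leqslant0$.

Suppose that neither does. Their coefficients outside $J$ cancel, so one of them, say $\gamma$, is positive. If $(\gamma,\delta)=0$, then the support of $\gamma$, being connected, lies in $J^\perp$, and this contradicts $(\beta,\gamma)=1$. So $(\gamma,\delta)\leqslant-1$. The positive root $\xi=-\beta-3\delta$ therefore has $(\gamma,\xi)\geqslant2$, and $\xi(y)>0$ by \eqref{sign}. The reflection $s_\xi$ lies in $W_J$, so both $\gamma$ and $-\xi$ are positive at $s_\xi\rho$. Thus $\gamma$ and $-\xi$ belong to $\Phi(s_\xi\rho,y)$. They are not opposite, and their pairing is at most $-2$. This contradicts Lemma~\ref{nested}.
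\end{proof}

\begin{proposition}\label{rigid}
Suppose that $g\in W$ maps an admissible set $\Theta$ onto an admissible set $\Theta'$. Then $g\in W_{J^\perp}\cap wW_{J^\perp}w^{-1}$. In particular $g$ fixes every root of $\Theta$, and $\Theta'=\Theta$. Moreover, admissible sets are orientable.
\end{proposition}

\begin{proof}
By \eqref{far}, two roots of an admissible set lie in the same cluster exactly when their pairing is at most $2$. So $g$ maps clusters to clusters. Suppose that it interchanged the first and second, and take $\beta\in\Theta_1$ and $\theta\in\Theta_2$. Then $g\beta$ would be positive and $g\theta$ negative. The positive roots $-\beta$ and $\theta$ would both be negative at $g^{-1}\rho$, contradicting Lemma~\ref{nested}.

So $g$ preserves $\mathbb{Q}\Phi_J$ and $w\mathbb{Q}\Phi_J$, and hence their radicals. It therefore fixes $\delta$ and $w\delta$, and we may write $g=uu'$ with $u\in W_J$ and $u'\in W_{J^\perp}$. Since $u$ permutes the $\eta_i$ modulo $\delta$, it is a translation $t_\lambda$. For $\eta\in\bar\Phi$ we get
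\[
(\eta,w\delta)=(g\eta,w\delta)=(\eta,w\delta)-(\eta,\lambda)(\delta,w\delta).
\]
Thus $\lambda=0$ and $g\in W_{J^\perp}$. The same argument applies to $w^{-1}gw$.

Now let $\nu\in N$ fix every root of $\Theta$. By what we have just proved, $\nu\in TG_{J^\perp}$. The group $G_{J^\perp}$ centralises the root groups of $\Theta_1$. The torus acts on their tensor product through the sum of the roots in $\Theta_1$. This sum lies in $(q-1)Q$, so the action is trivial. The same holds for $\Theta_2$, after conjugating by $w$.
\end{proof}

\section{Completion of the proof of instability}\label{completion2}

Each admissible set $\Theta$ now gives a class $\kappa_\Theta\in H^d(G_n;k)$ that vanishes on $G_{n-1}$. It remains to show that these classes span an infinite-dimensional space. We do this by restricting them to the finite groups $U(\sigma)$ and counting.

\begin{lemma}\label{inflation}
Let $U$ be a group of order $p^m$, with $m\geqslant1$, and let $V$ be a quotient of $U$. Then the kernel of $H^d(V;k)\to H^d(U;k)$ has dimension at most $d\,m^{d-1}$.
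\end{lemma}

\begin{proof}
By induction along a central series, a $p$-group of order at most $p^m$ has $\dim H^j\leqslant\binom{m+j-1}{j}\leqslant m^j$. All simple $kV$-modules are trivial, so the Hochschild--Serre spectral sequence of $U\to V$ has $\dim E_2^{i,j}\leqslant m^{i+j}$. The kernel is filtered by the images of fewer than $d$ differentials, each starting in total degree $d-1$.
\end{proof}

\begin{proof}[Proof of the instability theorem]
For a large integer $b$, consider the admissible sets for which all elements of the $A_i$ and $A_i'$ are at most $b$. There are at least $\varepsilon b^d$ of them, for some $\varepsilon>0$ independent of $b$.

Let $t=t_\lambda$, where $\lambda$ is the sum of the positive roots of $\bar\Phi$, so that $t\eta_i=\eta_i-2\delta$. Put $x=t^b\rho$, $y=wt^{-b}\rho$ and $\sigma=(x,y)$. For each of our admissible sets, the roots of $\Theta_1$ are positive at $x$ and the roots of $\Theta_2$ are negative at $y$. By \eqref{far} and Lemma~\ref{nested}, the roots of $\Theta_2$ are then positive at $x$, and those of $\Theta_1$ are negative at $y$. So all these sets lie in $\Phi(\sigma)$. On the other hand $|\Phi(\sigma)|=\ell(t^{-b}wt^{-b})$, so $U(\sigma)$ has order $p^m$ with $m=O(b)$.

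By Proposition~\ref{class}, the restriction of $\kappa_\Theta$ to $U(\sigma)$ is inflated from a class $\bar\kappa_\Theta\in H^d(V(\sigma);k)$, which is a combination of square-free monomials in the $\varphi_\beta$. Since $V(\sigma)$ is elementary abelian and the $\varphi_\beta$ are linearly independent, so are these monomials. By Proposition~\ref{rigid}, the monomial $\prod_{\beta\in\Theta}\varphi_\beta$ has nonzero coefficient in $\bar\kappa_\Theta$ and does not occur in $\bar\kappa_{\Theta'}$ for any other admissible $\Theta'$. Hence the $\bar\kappa_\Theta$ are linearly independent.

Lemma~\ref{inflation} now shows that the $\kappa_\Theta$ span a space of dimension at least $\varepsilon b^d-O(b^{d-1})$. Letting $b$ grow, we find that the kernel of $H^d(G_n;k)\to H^d(G_{n-1};k)$ is infinite-dimensional. This kernel is $\mathrm{Hom}_{\F_p}(-,k)$ of the cokernel in the statement, which is therefore infinite-dimensional too.
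\end{proof}

\end{document}
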